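# Korn and rigidity constants of developable shells: the exact constant for cylinders and the sharp scaling for arbitrary curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabovsky and Harutyunyan proved that the Korn constant of a circular cylindrical shell of thickness $h$ is of order $h^{3/2}$. We show that for unit radius and length $L$ it equals $\frac{\mu}{3\sqrt6\,L}h^{3/2}(1+O(h^{1/4}))$, where $\mu$ is an explicit number determined by the boundary conditions. We prove the corresponding formula for every cross-section with nonvanishing curvature. We also find the order of the Korn constant in $L^p$ for developable shells whose curvature may vanish or change sign. For clamped shells, the nonlinear geometric rigidity constant has the same order.

## 1. Setting and results

Let $\mathbb T=\mathbb R/P\mathbb Z$ and $\Sigma=\mathbb T\times(0,L)$. Let $\Gamma:\mathbb T\to\mathbb R^3$ be a curve with an orthonormal frame $(\tau,n,b)$ satisfying
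$$\Gamma'=\tau,\qquad \tau'=\kappa n-\sigma b,\qquad n'=-\kappa\tau,\qquad b'=\sigma\tau,$$
where $\kappa\in C^0(\mathbb T)$ and $\sigma\in C^1(\mathbb T)$. Assume that on $\overline\Sigma$ the function $a=1+z\sigma(s)$ is positive and the map $(s,z)\mapsto\Gamma(s)+zb(s)$ is injective. The shell is
$$\Omega_h=\{\Gamma(s)+zb(s)+tn(s):(s,z)\in\Sigma,\ |t|<h/2\}.$$
Its volume element is $(a-t\kappa)\,ds\,dz\,dt$, and for a vector field $u$,
$$u_s=(a-t\kappa)(\nabla u)\tau,\qquad u_z=(\nabla u)b,\qquad u_t=(\nabla u)n. \tag{1}$$
These are the closed developable bands studied in [2]. They include cones. *Cylinders* are the case $\sigma=0$, and the circular cylinder of [1] has $|\kappa|=1$.

We use the subspaces of $H^1(\Omega_h;\mathbb R^3)$ introduced in [1]:

- $V^0$: $u=0$ at $z=0$ and $z=L$.
- $V^1$: $u=0$ at $z=0$, and $u\cdot\tau=u\cdot n=0$ at $z=L$.
- $V^2$: $u\cdot\tau=u\cdot b=0$ at $z=0$ and $z=L$.

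With $e(u)=\frac12(\nabla u+\nabla u^T)$ and $L^2$ norms, set
$$K(V)=\inf_{u\in V}\frac{\|e(u)\|^2}{\|\nabla u\|^2},\qquad K_z(V)=\inf_{u\in V}\frac{\|e(u)\|^2}{\|u_z\|^2}.$$
The second quotient governs buckling under axial compression [4].

Throughout, $h$ is sufficiently small. The constants $c,C$, and those implied by $\asymp$ and $O(\cdot)$, depend only on the surface and on $p$. The norm $\|\cdot\|_p$ is taken with respect to $h^{-1}dx$ on $\Omega_h$ and $ds\,dz$ on $\Sigma$, and $\|\cdot\|=\|\cdot\|_2$. On an interval we use the averaged norm $\|f\|_{p,I}=(|I|^{-1}\int_I|f|^p)^{1/p}$.

### Previous results

- **Nonvanishing curvature.** Grabovsky and Harutyunyan proved $K(V^i)\asymp h^{3/2}$ for circular cylinders [1], and then for developable shells with $\kappa\neq0$ [2]. Yao [3] removed the need for a single principal chart. These results do not give the leading coefficient, or show that $h^{-3/2}K$ converges. Leading coefficients are known for the circular cylinder's buckling load [14], which is a different quotient.
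- **Vanishing curvature.** If $\kappa=0$ on an interval, then $K(V^1)\asymp h^2$ [2]. For convex cylinders whose curvature has finitely many quadratic zeros, Harutyunyan and Martins Rodrigues [4, Theorem 3.3] proved
$$ch^{12/7}\le K(V^0)\le Ch^{5/3},\qquad ch^{8/5}\le K_z(V^0)\le Ch^{3/2}. \tag{2}$$
- **Other exponents $p$.** Harutyunyan [5] proved the sharp Korn interpolation and second inequalities in $L^p$.
- **Nonlinear rigidity.** Consider the best exponent $q$ in $\|\nabla u\|^2\le Ch^{-q}\|\operatorname{dist}(\mathrm{Id}+\nabla u,SO(3))\|^2$ for clamped shells. For parabolic shells, Yao [6] obtained $q\ge 3/2$, and Chen and Yao [7] obtained $q\le15/8$. Recently Chen and Yao [8] proved the sharp value $q=4/3$ for minimal or ruled surfaces of negative curvature.

### New results

Let $\mu_0=\mu_2=4.7300\ldots$ be the first positive root of $\cos\mu\cosh\mu=1$. Let $\mu_1=3.9266\ldots$ be the first positive root of $\tan\mu=\tanh\mu$.

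**Theorem A (exact constant).** For a cylinder with $\kappa\in C^2$ and $\kappa_0=\min|\kappa|>0$,
$$K(V^i)=\frac{\mu_i\sqrt{\kappa_0}}{3\sqrt6\,L}\;h^{3/2}\,\bigl(1+O(h^{1/4})\bigr),\qquad i=0,1,2.$$

In the setting of [1], $Lh^{-3/2}K(V^1)\to0.5343\ldots$ and $Lh^{-3/2}K(V^2)\to0.6436\ldots$.

For the general case, let $\gamma:\mathbb R\to\mathbb R^2$ be a unit-speed plane curve with curvature $\kappa$. For a cylinder, this is the cross-section. Define
$$D_p(\ell)=\inf\bigl\{\|\operatorname{dist}(\gamma,\mathcal L)\|_{p,I}:\ |I|=\ell,\ \mathcal L\text{ a line}\bigr\},$$
$$\ell_h=\sup\{\ell\in(0,1]:\ \ell^2D_p(\ell)\le h\}.$$

**Theorem B (sharp linear and nonlinear rigidity).** Assume either that $2\le p<\infty$ and $\kappa$ vanishes identically on no interval, or that $1<p<2$ and $\kappa$ has finitely many zeros. Let $u\in W^{1,p}(\Omega_h;\mathbb R^3)$.

(i) If $u\cdot\tau=u\cdot b=0$ at $z=0$, then
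$$\|\nabla u\|_p\le C\,\frac{\ell_h}{h}\,\|e(u)\|_p .$$

(ii) If $u=0$ at $z=0$ and $z=L$, then
$$\|\nabla u\|_p\le C\,\frac{\ell_h}{h}\,\|\operatorname{dist}(\mathrm{Id}+\nabla u,SO(3))\|_p .$$

(iii) In both inequalities the best constant is at least $c\,\ell_h/h$, even among fields vanishing near both ends.

Say that $\kappa$ has *type $m$* if it has finitely many zeros $s_j$, with $|\kappa(s)|\asymp|s-s_j|^{m_j}$ near $s_j$ and $m=\max m_j$. Put $m=0$ if there are no zeros. Sign changes are allowed.

**Theorem C (curvature of finite type).** Let $\kappa$ have type $m$. For every $1<p<\infty$, the best constants in Theorem B(i) and (ii) are of order $h^{-(m+3)/(m+4)}$. In particular,
$$K(V^i)\asymp h^{\frac{2m+6}{m+4}},\qquad i=0,1,2.$$
For cylinders, in addition,
$$K_z(V^i)\asymp h^{\frac{2m+2}{m+2}},\qquad i=0,1,2.$$

The case $m=0$, $p=2$ gives the sharp nonlinear exponent $q=3/2$ for these shells. The case $m=2$ closes both gaps in (2). Ordinary inflection points give $K\asymp h^{8/5}$.

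**Sources of ideas.** Section 3 uses the patching construction of Friesecke, James and Müller [9, 10], and (8) is a form of the interpolation inequality of [1, 5]. The system (3), the sectorial area in Lemma 2 and the beam eigenvalue come from the formal theories of thin-walled beams and shells [13, 15]. The test fields generalize the ansatz of [1]. One-sided control of the nonlinear strain along clamped lines, used in (13), also appears in [8].

## 2. Two lemmas on plane curves

Let $J$ be rotation by $\pi/2$, and put $v\wedge v'=Jv\cdot v'$, $T=\gamma'$ and $N=JT$. We assume the hypotheses of Theorem B.

Clearly $D_p(\ell)\le\min(\ell,C\ell^2)$, and $\ell^{1/p}D_p(\ell)$ is nondecreasing. Since $\gamma$ contains no segment, periodicity of $\kappa$ and compactness give $D_p(\ell)>0$. Hence $\ell_h\ge ch^{1/4}$ and $\ell_h\to0$.

Fix a small $\ell_0>0$ with $\ell_0\max|\kappa|\le1$. If $p<2$, also take $\ell_0$ smaller than the distance between any two zeros of $\kappa$. Consider the system
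$$\Phi'=\xi+f,\qquad \xi'=\kappa\eta+g_1,\qquad \eta'=\theta-\kappa\xi+g_2. \tag{3}$$
With $Y=\xi T+\eta N$, it reads $\Phi'=Y\cdot T+f$ and $Y'=\theta N+g_1T+g_2N$.

**Lemma 1.** Let $c_0=1/160$ and $|I|=\ell\le\ell_0$. If $\Phi,\xi,\eta,\theta\in W^{1,p}(I)$ satisfy (3), then
$$\sup_I|Y|\le C\ell^2\|\theta'\|_{p,I}+C\,\frac{\|\Phi\|_{p,I}+\ell\|f\|_{1,I}+\ell^2\|g\|_{1,I}}{D_p(c_0\ell)}.$$

*Proof.* Subtract $Y^0=\int(g_1T+g_2N)$ from $Y$ and $\int(Y^0\cdot T+f)$ from $\Phi$, integrating from an endpoint of $I$. These corrections are bounded by $\ell\|g\|_{1,I}$ and $\ell^2\|g\|_{1,I}+\ell\|f\|_{1,I}$ respectively. Since $D_p(c_0\ell)\le\ell$, we may assume $f=g=0$.

Put $M=\max_I|Y|$. We may also assume $M>\ell^2\|\theta'\|_{p,I}$, so the oscillation of $\theta$ is at most $M/\ell$. Now $|\int_I\theta N|\le2M$ and $|\int_IN|\ge\ell\cos1\ge\ell/2$. Therefore
$$|Y'|=|\theta|\le6M/\ell,\qquad |\xi'|,\ |\eta'|\le7M/\ell .$$
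At a maximum point of $|Y|$, one of $|\xi|,|\eta|$ is at least $M/\sqrt2$. That function stays above $M/2$ on a subinterval $I_1$ of length $\ell/40$.

There is an interval $I'\subset I_1$ of length $c_0\ell$ with
$$\int_{I'}|\theta'\Phi|\le C\ell\,\|\theta'\|_{p,I}\|\Phi\|_{p,I}\le \frac{CM}{\ell}\|\Phi\|_{p,I}. \tag{4}$$
For $p\ge2$ this follows from Hölder's inequality. For $p<2$, choose a half of $I_1$ with no zero of $\kappa$ in its interior. There $\Phi'=\xi$ or $\Phi''=\kappa\eta$ has constant sign, so $\Phi$ is monotone, convex or concave. On the middle half $I'$ of that interval we thus have $|\Phi|\le C\|\Phi\|_{1,I}$, which gives (4).

On $I'$ write $Y=|Y|\nu$ with $\nu=(\cos\varphi,\sin\varphi)$. Since $Y\wedge Y'=\theta\xi$,
$$\varphi'=G_1\Phi',\qquad \nu\cdot T=G_2\Phi',\qquad\text{where } G_1=\frac{\theta}{|Y|^2},\quad G_2=\frac1{|Y|}.$$
These coefficients satisfy
$$|G_1|+|G_2'|\le\frac C{M\ell},\qquad |G_2|\le\frac CM,\qquad |G_1'|\le \frac{C|\theta'|}{M^2}+\frac C{M\ell^2}.$$
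For some constant $\varphi_0$ we have $\varphi-\varphi_0=G_1\Phi-\int G_1'\Phi$. By (4), the unit vector $\nu_0$ with angle $\varphi_0$ satisfies
$$\|\nu-\nu_0\|_{p,I'}\le \frac{C\|\Phi\|_{p,I}}{M\ell}.$$
Similarly, for some constant $y_0$,
$$\nu_0\cdot\gamma-y_0=G_2\Phi-\int G_2'\Phi+\int(\nu_0-\nu)\cdot T .$$
Hence $D_p(c_0\ell)\le\|\nu_0\cdot\gamma-y_0\|_{p,I'}\le C\|\Phi\|_{p,I}/M$. ∎

**Lemma 2.** For $\ell\le\ell_0$, system (3) with $f=g=0$ has a $C^1$ solution, compactly supported in an interval $I$ of length $\ell$, such that
$$\|\theta\|_{p,I}=1,\qquad |\theta|+\ell|\theta'|+\ell^{-1}|Y|\le C,\qquad \|\Phi\|_{p,I}\le C\ell D_p(\ell).$$

*Proof.* Choose $I=(s_0,s_0+\ell)$ and positively oriented Cartesian coordinates $\gamma=(x,y)$ with $|x|\le\ell$ on $I$ and $\|y\|_{p,I}\le2D_p(\ell)$. The function $S=xy-2\int_{s_0}^syx'$ satisfies $S'=\gamma\wedge T$ and $\|S\|_{p,I}\le C\ell D_p(\ell)$.

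Fix a four-dimensional subspace of $C_c^\infty(0,1)$ and rescale it to $I$. It contains a function $\theta$ with $\|\theta\|_{p,I}=1$ and
$$\int_I\theta'x=\int_I\theta'y=\int_I\theta'S=0.$$
Equivalence of norms gives $|\theta|+\ell|\theta'|\le C$. Define
$$Y(s)=\int_{s_0}^s\theta'(v)\,J(\gamma(s)-\gamma(v))\,dv,$$
$$\Phi(s)=\int_{s_0}^s\theta'(v)\,[S(s)-S(v)-\gamma(v)\wedge\gamma(s)]\,dv .$$
Then $Y'=\theta N$ and $\Phi'=Y\cdot T$. The three moment conditions and $\int_I\theta'=0$ give compact support. The bounds follow from $|\gamma(s)-\gamma(v)|\le\ell$ and $|\gamma(v)\wedge\gamma(s)|\le\ell(|y(v)|+|y(s)|)$. ∎

## 3. Reduction to the mid-surface

This section uses no boundary conditions. Let $\mathcal K$ be the set of skew matrices in the linear case, and $SO(3)-\mathrm{Id}$ in the nonlinear case. Put $\varepsilon=\|\operatorname{dist}(\nabla u,\mathcal K)\|_p$.

We use the classical Korn and geometric rigidity estimates [9, 10, 11]. For $1<p<\infty$ and a bounded Lipschitz domain $G$, there is a constant matrix $A_G$ with
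$$\|\nabla u-A_G\|_{L^p(G)}\le C\|\operatorname{dist}(\nabla u,\mathcal K)\|_{L^p(G)}.$$
The constant is invariant under dilations and uniform over uniformly bi-Lipschitz images of a cube.

Divide $\Sigma$ into a rectangular grid with sides in $[h,2h]$, and let $\psi_j$ be the bilinear nodal partition of unity. Applying the estimate to the part of $\Omega_h$ over $\operatorname{supp}\psi_j$ gives a matrix $A_j$. Set $A=\sum\psi_jA_j$. Since $\nabla u-A=\sum\psi_j(\nabla u-A_j)$ and $\nabla A=\sum(A_j-\nabla u)\otimes\nabla\psi_j$,
$$\|\nabla u-A\|_p+h\|\nabla A\|_p\le C\varepsilon. \tag{5}$$
For functions on $\Sigma$, $\nabla$ means $(\partial_s,\partial_z)$.

Write $\langle\cdot\rangle=h^{-1}\int_{-h/2}^{h/2}\cdot\,dt$, and define
$$U=\langle u\rangle,\qquad F=(F_1,F_2)=(aA\tau,\,Ab),$$
$$r=|\nabla U-F|+\operatorname{dist}(A,\mathcal K)+h|\nabla A|+h|A| .$$
By (1), (5) and $\langle t\rangle=0$,
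$$\|r\|_p\le C\varepsilon',\qquad |\nabla F|\le Cr/h,\qquad\text{where }\varepsilon'=\varepsilon+h\|\nabla u\|_p. \tag{6}$$

On an interval $I$ of length $\ell$, integration against a bump function gives, for any functions $v$ and $G$,
$$\sup_I|G|\le C\bigl(\ell^{-1}\|v\|_{1,I}+\|v'-G\|_{1,I}+\ell\|G'\|_{1,I}\bigr). \tag{7}$$
Every $B\in\mathcal K$ satisfies $|B|\le C(|B\tau|+|Bb|)$. For rotations, this holds because they preserve cross products. Thus $|A|\le C(|F|+r)$. Applying (7) to $(U,F_1)$ in $s$ and to $(U,F_2)$ in $z$, we obtain
$$\|\nabla u\|_p\le C\Bigl(\frac{\|U\|_p}{\ell}+\frac\ell h\,\varepsilon'\Bigr),\qquad h\le\ell\le\ell_0. \tag{8}$$

Finally, write $U=\xi\tau+\eta n+\omega b$. Then $n\cdot U_s=\eta_s+\kappa\xi$, and the linear membrane strains are
$$\begin{aligned}
q_1&=\tau\cdot U_s=\xi_s-\kappa\eta+\sigma\omega,\\
q_2&=a\,\tau\cdot U_z+b\cdot U_s=a^2(\xi/a)_z+\omega_s,\\
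q_3&=b\cdot U_z=\omega_z .
\end{aligned} \tag{9}$$
In the linear case, $|q_i|\le Cr$.

## 4. Proof of Theorem B

Choose $\ell\in(\ell_h/c_0,\,2\ell_h/c_0]$ with $P/\ell\in\mathbb N$, and put $d=h/\ell^2$. The definition of $\ell_h$ gives $d\le D_p(c_0\ell)\le1$.

Partition $\mathbb T$ into intervals of length $\ell$. For one such interval $I$, put
$$\rho(z)=\|r(\cdot,z)\|_{p,I},\qquad R=\Bigl(\int_0^L\rho^p\,dz\Bigr)^{1/p}.$$
We will prove that, for almost every $z$,
$$\|U(\cdot,z)\|_{p,I}\le \frac Cd\,(\rho(z)+R). \tag{10}$$
Taking $p$-th powers, integrating in $z$ and summing over $I$ then gives
$$\|U\|_p\le C\,\frac{\ell^2}{h}\,\varepsilon'. \tag{11}$$
By (8), $\|\nabla u\|_p\le C(\ell/h)\varepsilon+C\ell\|\nabla u\|_p$. Since $\ell\to0$, the last term can be absorbed. So (10) implies (i) and (ii).

### 4.1 The linear case

Write $\bar f(s)=\int_0^L|f(s,z)|\,dz$, and note that $\|\bar r\|_{p,I}\le CR$. In both (i) and (ii) we have $\xi=\omega=0$ at $z=0$. Hence, by (9),
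$$|\omega|\le\bar q_3,\qquad \xi=a\int_0^za^{-2}(q_2-\omega_s)\,dz'.$$
Set $\Phi=-a\int_0^za^{-2}\omega\,dz'$ and $\theta=n\cdot F_1$. For almost every $z$, system (3) holds in the variable $s$, with
$$|\Phi|\le C\bar q_3,\quad |f|\le C(\bar q_2+\bar q_3),\quad |g|\le C(|q_1|+\bar q_3+r),\quad |\theta_s|\le Cr/h .$$
Lemma 1 therefore gives, in both cases,
$$\|U(\cdot,z)\|_{p,I}\le\frac Cd\Bigl(\rho(z)+\|\bar q_3\|_{p,I}+\ell\|\bar q_2\|_{1,I}+\ell^2\|q_1(\cdot,z)\|_{1,I}\Bigr). \tag{12}$$
In the linear case $|q_i|\le Cr$, and (10) follows.

### 4.2 The nonlinear case for $p\ge2$

Let $B(s,z)\in SO(3)-\mathrm{Id}$ be a measurable nearest point to $A(s,z)$. Put $\alpha=|B\tau|\le2$ and $\beta=|Bb|\le2$. Since $B+B^T=-B^TB$,
$$|q_1|\le C(\alpha^2+r),\qquad |q_2|\le C(\alpha\beta+r),\qquad |q_3+\tfrac12\beta^2|\le Cr .$$
Both ends are clamped, so $\int_0^Lq_3\,dz=0$. Consequently
$$\int_0^L\beta^2\,dz+\bar q_3\le C\bar r. \tag{13}$$
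Integrating $|U_z|\le\beta+Cr$ in $z$ gives
$$\|U(\cdot,z)\|_{p,I}\le C(R^{1/2}+R). \tag{14}$$
If $R+\rho(z)\ge d^2$, then (14) implies (10).

Assume now that $R+\rho(z)<d^2$. By (6), (7) and (14), for almost every $z'\in(0,L)$,
$$\ell\sup_I|F_1(\cdot,z')|\le C\bigl(R^{1/2}+\rho(z')/d\bigr).$$
Also $\alpha\le\min(2,\,C|F_1|+r)$, so $\alpha^2\le C(|F_1|^2+r)$. Thus
$$\ell^2\|\alpha(\cdot,z')\|_{2,I}^2\le C\bigl(R+\rho(z')+\rho(z')^2/d^2\bigr). \tag{15}$$
Taking $z'=z$ gives $\ell^2\|q_1(\cdot,z)\|_{1,I}\le C(R+\rho(z))$. By (13), $\|\bar q_3\|_{p,I}\le CR$.

It remains to prove
$$\ell^2\int_0^L\|\alpha(\cdot,z')\|_{2,I}^2\,dz'\le CR\qquad\text{when }R<d^2. \tag{16}$$
Indeed, (13), (16) and the Cauchy–Schwarz inequality give $\ell\|\bar q_2\|_{1,I}\le CR$, and then (12) gives (10).

Everything so far holds for all $p>1$. If $p\ge2$, then $\int_0^L\rho^2\le CR^2$, and (16) follows by integrating (15).

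### 4.3 The nonlinear case for $1<p<2$

We need an anisotropic Sobolev inequality.

**Lemma 3.** Let $v$ be Lipschitz on $[0,1]\times[0,L]$, with $v(\cdot,0)=0$ and $v_{ss}\in L^p$ for some $p>1$. Then $\|v_s\|_{L^2}\le CH$, where $H=\|v_z\|_{L^2}+\|v_{ss}\|_{L^p}$.

*Proof.* Fix $s_0$ and nested dyadic intervals $I_k\ni s_0$ of length $2^{-k}$. Let $v_k(z)$ be the value at $s_0$ of the $L^2(I_k)$ projection of $v(\cdot,z)$ onto affine functions. It is an integral of $v(\cdot,z)$ over $I_k$ against a kernel bounded by $C2^k$. We have $v_k\to v(s_0,\cdot)$ and $|v_0|\le CH$.

The difference $\Delta_k=v_{k+1}-v_k$ vanishes when $v$ is affine in $s$. Hence $|\Delta_k(z)|\le C2^{-k}\int_{I_k}|v_{ss}|\,ds$. By Hölder's inequality,
$$\|\Delta_k\|_{L^1}\le C2^{-k(2-1/p)}H,\qquad \|\Delta_k'\|_{L^2}\le C2^{k/2}H.$$
Since $\Delta_k(0)=0$,
$$\sup|\Delta_k|^{3/2}\le\tfrac32\|\Delta_k\|_{L^1}^{1/2}\|\Delta_k'\|_{L^2}\le C2^{-k(1-1/p)/2}H^{3/2}.$$
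Summing the resulting bounds for $\sup|\Delta_k|$ gives $\sup|v|\le CH$.

For almost every $z$ we have $\sup_s|v_s|\le2\sup|v|+\int_0^1|v_{ss}|\,ds$. Integration by parts now gives
$$\int_0^1|v_s|^2\,ds\le CH\Bigl(H+\int_0^1|v_{ss}|\,ds\Bigr).$$
Integrating in $z$ finishes the proof. ∎

We also use Lipschitz truncation with zero boundary values ([12]; see also [9, Appendix]). For $U\in W_0^{1,p}(\Sigma)$ and $\lambda>0$, there is a Lipschitz map $\tilde U$ vanishing on $\partial\Sigma$ with
$$|\nabla\tilde U|\le C\lambda,\qquad \|\nabla\tilde U-\nabla U\|_p^p\le C\int_{\{|\nabla U|>\lambda\}}|\nabla U|^p .$$
Here $|\nabla U|\le C(1+r)$, so a large fixed $\lambda$ gives $\|\nabla\tilde U-\nabla U\|_p\le C\|r\|_p$.

Let $v=\phi_h*\tilde U$ be the mollification in $s$ alone at scale $h$. Then $|\nabla v|\le C$ and $v(\cdot,0)=0$. Moreover,
$$\nabla v-F=\phi_h*(\nabla\tilde U-F)+(\phi_h*F-F),$$
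$$v_{ss}=\phi_h'*(\tilde U_s-F_1)+\phi_h*\partial_sF_1 .$$
By (6), $\|\nabla v-F\|_p+h\|v_{ss}\|_p\le C\varepsilon'$. We may therefore replace $r$ by $r+|\nabla v-F|+h|v_{ss}|$ before defining $\rho$ and $R$. All preceding estimates remain valid.

Because $\nabla v$ and $\alpha$ are bounded,
$$|v_z|^2\le C(\beta^2+r),\qquad \alpha^2\le C(|v_s|^2+r).$$
Lemma 3, rescaled to $I\times(0,L)$, and (13) give
$$\ell^2\int_0^L\|v_s\|_{2,I}^2\,dz\le C\bigl(R+R^2/d^2\bigr).$$
This proves (16) and completes the proof of (i) and (ii).

### 4.4 Test fields and sharpness

Take a periodic $C^1$ solution of (3) with $f=g=0$, and a smooth function $w(z)$. Define
$$u=w(\xi\tau+\eta n)-(aw'-\sigma w)\Phi\,b-tZ,\qquad Z=a^{-1}w\theta\,\tau+w'\eta\,b. \tag{17}$$
Direct differentiation gives
$$\begin{aligned}
u_s&=w\theta\,n-aw'\xi\,b-\Phi\,\partial_s[(aw'-\sigma w)b]-tZ_s,\\
u_z&=w'(\xi\tau+\eta n)-aw''\Phi\,b-tZ_z,\\
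u_t&=-Z.
\end{aligned}$$
By (1), the terms of $\nabla u$ at $t=0$ that do not contain $\Phi$ form a skew matrix. Therefore
$$e(u)=-ta^{-2}w\theta'\,\tau\otimes\tau-aw''\Phi\,b\otimes b+\mathcal E,\qquad \tau\cdot(\nabla u)n=-a^{-1}w\theta, \tag{18}$$
where
$$|\mathcal E|\le C\|\sigma\|_{C^1}(|w|+|w'|)|\Phi|+Ch\bigl[(|w|+|w'|)(|\theta|+|Y|)+|w''\eta|+h|w\theta'|\bigr].$$

Fix a nonzero $w\in C_c^\infty(0,L)$. Choose $\ell\in[\ell_h/2,\ell_h]$ with $\ell^2D_p(\ell)\le h$, and use the solution from Lemma 2. Then (18) gives
$$\|e(u)\|_p\le C\ell^{1/p}\,h/\ell,\qquad \|\nabla u\|_p\ge c\,\ell^{1/p}.$$
So (i) is sharp. For (ii), test with $\epsilon u$ and let $\epsilon\to0$ at fixed $h$, using $\operatorname{dist}(\mathrm{Id}+\epsilon\nabla u,SO(3))=\epsilon|e(u)|+O(\epsilon^2)$. This proves (iii). ∎

## 5. Proof of Theorem C

### 5.1 The length $\ell_h$

Comparison with the tangent line at a zero of order $m$, or at any point if $m=0$, gives $D_p(\ell)\le C\ell^{m+2}$.

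Conversely, every interval $I$ of small length $\ell$ contains a subinterval of length $\ell/4$ on which $|\kappa|\ge c\ell^m$. Let $y=\nu\cdot\gamma-y_0$ with $|\nu|=1$. Then $y'=\nu\cdot T$ and $y''=\kappa\,\nu\cdot N$. So either $|y'|\ge1/2$ throughout that subinterval, or $|y''|\ge c\ell^m$ throughout it. Averaging first or second differences gives $\|y\|_{1,I}\ge c\ell^{m+2}$.

Thus $D_p(\ell)\asymp\ell^{m+2}$ and $\ell_h\asymp h^{1/(m+4)}$. Theorem B now gives every assertion except the one about $K_z$.

### 5.2 Lower bound for $K_z$

Let $\sigma=0$, $p=2$ and $\lambda=h^{1/(m+2)}$. We must show that $K_z\asymp h^2/\lambda^2$.

As in [1], expand in Fourier series in $z$. For $V^1\supset V^0$, use sines for $u\cdot\tau$ and $u\cdot n$, and cosines for $u\cdot b$. For $V^2$, interchange sines and cosines. Termwise differentiation is valid because sines are used only for components that vanish at both ends. The quantities $\|e(u)\|^2$, $\|\nabla u\|^2$ and $\|u_z\|^2$ are then sums over the modes.

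It suffices to prove
$$\|u_z\|\le C(\lambda/h)\,\varepsilon' \tag{19}$$
for a single mode of frequency $k\in(\pi/L)\{1,2,\dots\}$. After summing, Theorem B(i) applied to the full field gives $\varepsilon'\le C\|e(u)\|$.

Apply Section 3 to the single mode. It gives $\|u_z\|\le\|U_z\|+C\varepsilon'$.

*Case $k\ge1/\lambda$.* On each half-period in $z$, the $L^2$ norm of $U_z$ is at most $C$ times its distance from the constants. By Poincaré's inequality and (6),
$$\|U_z\|\le C\bigl(\|U_z-F_2\|+k^{-1}\|\partial_zF_2\|\bigr)\le C\Bigl(1+\frac1{hk}\Bigr)\varepsilon'.$$
This gives (19).

*Case $k<1/\lambda$.* Put $\Phi=k^{-2}\omega_z$ and $\theta=n\cdot F_1$. By (9), system (3) holds with $f=k^{-2}\partial_zq_2$, and
$$k^2\|\Phi\|+k\|f\|+\|g\|+h\|\theta_s\|\le C\varepsilon'.$$
Choose $\ell\asymp(h/k^2)^{1/(m+4)}$ with $P/\ell\in\mathbb N$. Then $k\ell\le C$ and $k\ell^2\le C\lambda$. Square Lemma 1, sum over the intervals and integrate in $z$ to get
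$$\|(\xi,\eta)\|\le C\Bigl(\frac{\ell^2}h+\frac1{k^2\ell^{m+2}}\Bigr)\varepsilon'\le C\frac{\ell^2}h\varepsilon'.$$
Since $\|U_z\|\le k\|(\xi,\eta)\|+\|q_3\|$, (19) follows.

### 5.3 Upper bound for $K_z$

Use (17) with the solution from Lemma 2 for $\ell=\lambda$. Take $w(z)=w_0(z/\lambda)$ for a fixed nonzero $w_0\in C_c^\infty(0,1)$. The support has area of order $\lambda^2$, and $\|\Phi\|_{2,I}\le C\lambda h$. Thus (18) gives $\|e(u)\|\le Ch$.

The identity $\int\theta^2=-\int Y\cdot(\theta N)'$ gives $\|Y\|_{2,I}\ge c\lambda$. Hence $\|u_z\|\ge c\|w'Y\|\ge c\lambda$, and $K_z\le Ch^2/\lambda^2$. ∎

## 6. Proof of Theorem A

Now $\sigma=0$ and $a=1$. Put
$$\delta=h^{1/4},\qquad \Lambda=(\mu_i/L)^4,\qquad c_*=\frac{\Lambda^{1/4}\sqrt{\kappa_0}}{3\sqrt6}.$$
Let $\mathcal H$ be the space of $w\in H^2(0,L)$ with $w(0)=w'(0)=w(L)=0$, and also $w'(L)=0$ if $i\ne1$. Then
$$\min_{w\in\mathcal H\setminus\{0\}}\frac{\int_0^L(w'')^2}{\int_0^Lw^2}=\Lambda. \tag{20}$$
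Indeed, a minimizer solves $w''''=(\mu/L)^4w$. The conditions at $0$ make it a combination of $\cosh-\cos$ and $\sinh-\sin$, evaluated at $\mu z/L$. The conditions $w(L)=w'(L)=0$ give $\cos\mu\cosh\mu=1$. For $i=1$, the condition $w(L)=0$ and the natural condition $w''(L)=0$ give $\tan\mu=\tanh\mu$.

### 6.1 Lower bound

Let $u\in V^i$ with $\|e(u)\|=1$. Theorems B and C with $m=0$, together with (6) and (11), give
$$\|\nabla u\|\le C\delta^{-3},\qquad \|U\|+\|u_z\|\le C\delta^{-2},\qquad \|r\|\le C. \tag{21}$$
In identities between functions, $O(1)$ denotes a term bounded in $L^2$. We write $e_{\tau\tau}=\tau\cdot e(u)\tau$, and similarly for the other entries.

**Step 1: bending and axial strain.** Let $\varrho(t)=\frac32-6t^2/h^2$, so that $\langle\varrho\rangle=1$. For any function $v$, integration by parts gives $\langle\varrho v_t\rangle=12h^{-2}\langle tv\rangle$. In this section define
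$$\theta=-\langle\varrho\,\tau\cdot u_t\rangle=-12h^{-2}\langle t\,\tau\cdot u\rangle.$$
By (5) and (6),
$$\theta=-\tau\cdot An+O(1)=n\cdot A\tau+O(1)=\eta_s+\kappa\xi+O(1). \tag{22}$$
Differentiating the definitions of $\theta$ and $\omega$ gives
$$\theta_s=-12h^{-2}\langle t(1-t\kappa)e_{\tau\tau}\rangle-\kappa\langle\varrho\,e_{nn}\rangle,\qquad \omega_z=\langle e_{bb}\rangle .$$
Since $\langle t^2\rangle=h^2/12$, the Cauchy–Schwarz inequality yields
$$\frac{h^2}{12}\|\theta_s\|^2+\|\omega_z\|^2\le1+Ch. \tag{23}$$

**Step 2: the beam eigenvalue.** Let $\Phi^0=-\int_0^z\omega\,dz'$. By (9), $\Phi^0_s=\xi-\int_0^zq_2\,dz'$. Since $\xi=0$ at $z=L$, we have $\partial_s\Phi^0(\cdot,L)=O(1)$.

With $x=z/L$, let $\chi=3x^2-2x^3$ if $i\neq1$, and $\chi=\frac12(3x^2-x^3)$ if $i=1$. Two integrations by parts show that $\int_0^L\chi''w''=0$ for all $w\in\mathcal H$. Set
$$\Phi(s,z)=\Phi^0(s,z)-\chi(z)\Phi^0(s,L).$$
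Then $\Phi(s,\cdot)\in\mathcal H$ for almost every $s$. By (20) and orthogonality,
$$\Lambda\|\Phi\|^2\le\|\Phi_{zz}\|^2\le\|\Phi^0_{zz}\|^2=\|\omega_z\|^2. \tag{24}$$
We also have
$$\Phi_s=\xi+O(1),\qquad \xi_s=\kappa\eta+O(1),\qquad \eta_s=\theta-\kappa\xi+O(1). \tag{25}$$

**Step 3: three interpolation inequalities.** Put
$$x_0=\|\Phi\|/\kappa_0,\quad x_1=\|\xi/\kappa\|,\quad x_2=\|\eta\|,\quad x_3=\|\theta\|,\quad x_4=\|\theta_s\|.$$
By (21), (23) and (24), $x_j\le C\delta^{-j}$ for $j=0,2,3,4$. Using (25) and integrating by parts in the periodic variable $s$, we find
$$\begin{aligned}
x_1^2&=\int_\Sigma\kappa^{-2}\xi\,\Phi_s+O(x_1)=-\int_\Sigma\kappa^{-1}\Phi\eta+O(1+x_1),\\
x_2^2&=\int_\Sigma\kappa^{-1}\eta\,\xi_s+O(x_2)=-\int_\Sigma\kappa^{-1}\xi\theta+O(x_1x_2+x_1^2+x_1+x_2),\\
x_3^2&=\int_\Sigma\theta\,\eta_s+O(x_3(1+x_1))=-\int_\Sigma\eta\,\theta_s+O(x_3(1+x_1)).
\end{aligned}$$
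The first line gives $x_1\le C\delta^{-1}$. Thus the numbers $y_j=\delta^jx_j$ are bounded and satisfy
$$y_j^2\le y_{j-1}y_{j+1}+C\delta,\qquad j=1,2,3. \tag{26}$$

We claim that
$$2c_*y_3^2\le1+C\delta. \tag{27}$$
We may assume $2c_*y_3^2\ge1$. Then (26) for $j=3$ and $j=2$ gives successively $y_2\ge c$ and $y_1\ge c$. Therefore $(1-C\delta)y_j^2\le y_{j-1}y_{j+1}$ for $j=1,2,3$. Raise the $j$-th inequality to the power $j$ and multiply the three. This gives
$$(1-C\delta)\,y_3^4\le y_0y_4^3 .$$
By (23), (24) and the arithmetic–geometric mean inequality,
$$1+Ch\ \ge\ \Lambda\kappa_0^2y_0^2+3\cdot\frac{y_4^2}{36}\ \ge\ 4\Bigl(\frac{\Lambda\kappa_0^2y_0^2y_4^6}{36^3}\Bigr)^{1/4}=2c_*(y_0y_4^3)^{1/2}.$$
This proves (27).

**Step 4: the full gradient.** Let $W=\nabla u-e(u)$, which is skew. Then
$$|\nabla u|^2=|e(u)|^2+2(n\cdot W\tau)^2+2|Wb|^2.$$
By (5) and (22), $\|n\cdot W\tau\|\le x_3+C$. By (21), $\|Wb\|\le\|u_z\|+1\le C\delta^{-2}$. Hence
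$$\|\nabla u\|^2\le2x_3^2+C\delta^{-4}\le\frac{1+C\delta}{c_*\,\delta^6}.$$
Thus $K(V^i)\ge c_*h^{3/2}(1-C\delta)$.

### 6.2 Upper bound

Let $w$ minimize (20), with $\int_0^Lw^2=1$. Translate $s$ so that $|\kappa(0)|=\kappa_0$. Define $k>0$ by $k^8=36\Lambda\kappa_0^2/h^2$, so that $k\asymp\delta^{-1}$.

Fix a nonzero real even function $\psi\in C_c^\infty(-1,1)$. Let $\Phi$ be $\psi(s/\sqrt\delta)\cos ks$, normalized in $L^2(ds)$ and extended periodically. Put
$$\xi=\Phi',\qquad \eta=\Phi''/\kappa,\qquad \theta=\eta'+\kappa\xi .$$
These functions solve (3) with $f=g=0$. The boundary conditions on $w$ show that the field (17) lies in $V^i$.

Plancherel's theorem gives
$$\int|\Phi^{(j)}|^2\,ds=k^{2j}(1+O(\delta)),\qquad 0\le j\le4.$$
To see this, note that the Fourier transform of $\psi(s/\sqrt\delta)\cos ks$ consists of two rapidly decaying bumps, centred at $\pm k$, of relative width $(k\sqrt\delta)^{-1}\asymp\sqrt\delta$. Their overlap contributes less than any power of $\delta$. The correction of first order in the relative width vanishes because $|\hat\psi|^2$ is even.

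Since $0$ minimizes the $C^2$ function $|\kappa|$, we have $|\kappa|=\kappa_0+O(\delta)$ on the support of $\Phi$. Also $\theta=\Phi'''/\kappa$ and $\theta'=\Phi''''/\kappa$, up to bounded multiples of lower derivatives of $\Phi$. Hence
$$\int\theta^2\,ds=\frac{k^6}{\kappa_0^2}(1+O(\delta)),\qquad \int(\theta')^2\,ds=\frac{k^8}{\kappa_0^2}(1+O(\delta)).$$
Because $\sigma=0$, the error in (18) satisfies $\|\mathcal E\|\le Chk^3\le C\delta$. Moreover $\tau\cdot(\nabla u)n=-w\theta$ and $n\cdot(\nabla u)\tau=w\theta+2e_{\tau n}$. It follows that
$$\|e(u)\|^2=\Bigl(\frac{h^2k^8}{12\kappa_0^2}+\Lambda\Bigr)(1+O(\delta))=4\Lambda(1+O(\delta)),$$
$$\|\nabla u\|^2\ge\frac{2k^6}{\kappa_0^2}(1-C\delta).$$
Finally, $2\Lambda\kappa_0^2k^{-6}=c_*h^{3/2}$. So $K(V^i)\le c_*h^{3/2}(1+C\delta)$. ∎
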